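\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\TV}{D_{\mathrm{TV}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\title{Testing, Estimation and the Two Phase Transitions of\\ User-Level Local Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under user-level local differential privacy, each of $n$ users holds $T$ observations and releases one privatised message. The known minimax rates show two effects: some high-dimensional problems become feasible when $T$ is moderately large, and the risk stops improving when $T$ is very large. We show that both effects are general, and that each is governed by what a single user can do without privacy.

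Our main result characterises feasibility. Take any class of distributions with polynomial metric entropy that is convex or has bounded densities. Polynomially many private users with $T$ observations each can estimate the distribution if and only if one non-private user with $T+1$ observations can test goodness of fit with inverse-polynomial advantage. The same holds, up to one observation, for a Gaussian mean in an arbitrary subset of the unit ball.

We then bound the user-level risk by the non-private risk of one user plus the metric-entropy risk for $T=\infty$. The bound holds in every statistical model for losses of negative type, including total variation and Hellinger distance, and a version holds for every finite-dimensional norm. This supplies the general finite-$T$ procedure sought by Kent, Berrett and Yu, and locates their phase transition up to constants in regular non-parametric models. A location model on a flat torus shows that no such procedure exists for arbitrary metrics.
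\end{abstract}

\section{Introduction}

Local differential privacy (LDP) requires individuals to randomise their data before releasing them. With one observation per individual, it is polynomially equivalent to the statistical query model \citep{KLNRS}, and its cost in high dimensions is severe. Estimating a $1$-sparse mean in $\R^d$ needs a number of users at least linear in $d$ \citep{DJW}, and choosing among $k$ distributions can need a number linear in $k$ \citep{Gopi}.

In the \emph{user-level} model each individual holds $T$ observations and protects them jointly. Rates have been obtained one problem at a time, for instance for discrete distributions \citep{ALS}, sparse regression \citep{Ma}, mean estimation and learning \citep{Zhao}, and uniformity testing \citep{CGS}. Our starting point is \citet{KBY}. They bound the risk for $T=\infty$ in terms of metric entropy, and show in several problems that this rate is nearly reached at a finite $T$. They also find that sparse mean estimation escapes the curse of dimensionality once each user can identify the support. They leave two questions open.
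\begin{enumerate}
\item Which problems that are infeasible with one observation per user become feasible with $T$?
\item Is there a general finite-$T$ procedure governed by metric entropy, and does metric entropy determine the fundamental limits?
\end{enumerate}
We answer the first question with a characterisation: a single user must be able to \emph{test}, if only weakly. For the second, a number of users proportional to the entropy suffices once a single user can \emph{estimate}, provided that the loss has suitable geometry.

Several general results precede ours. \citet{Feldman} and \citet{CR} characterise statistical query and LDP complexity up to entropy factors. Applied to $P^{\otimes T}$, their quantities optimise over queries and over reference laws on the product space that need not be product measures, and the dependence on $T$ remains implicit. \citet{BKW} and \citet{FG} study queries on $T$-tuples, which are polynomially equivalent to user-level LDP. For densities bounded by $\gamma$, the latter simulate such a query by single-observation queries at a cost of $\gamma^{T-1}$. Our characterisation instead loses only a polynomial in $T$. The generic user-level learners of \citet{GKM} and \citet{Bun} make different users produce identical outputs, at the price of a polynomial increase in $T$. Our aggregation results need no increase in $T$.

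The passage from tests to learners by a hybrid argument and boosting is due to \citet{Vadhan} and \citet{KL}, in non-private computational learning. \citet{ENP} relate learning to refutation when both are performed under non-interactive LDP, and \citet{Brennan} relate statistical query dimension to low-degree tests. The tests in this paper are subject to no constraint other than their sample size.

\subsection{General Setup}

User $i\in[n]$ holds $X^{(i)}\sim P^{\otimes T}$, independently of the others, where $P$ belongs to a known family $\mathcal P$ of laws on a space $\mathcal Y$. The user releases $Z_i\sim Q_i(\cdot\mid X^{(i)},Z_{1:i-1})$, with values in a separable metric space. The mechanism is user-level $\alpha$-LDP if
\[
Q_i(S\mid x,z_{1:i-1})\le e^{\alpha}Q_i(S\mid x',z_{1:i-1})
\]
for all $i$, $S$, $z_{1:i-1}$ and $x,x'\in\mathcal Y^T$. It is non-interactive if no $Q_i$ depends on earlier messages. Throughout, $0<\alpha\le1$, and estimators and tests may be randomised.

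The target $\theta(P)$ lies in a subset $\Theta$ of a space with metric $\rho$. Let $N(\Delta)$ be the least number of $\Delta$-balls centred in $\Theta$ that cover $\Theta$. For non-decreasing $\Phi\ge0$, define
\[
\mathcal R_{n,T,\alpha}(\Phi\circ\rho)=\inf_{Q,\hat\theta}\sup_{P\in\mathcal P}\E\,\Phi\{\rho(\hat\theta,\theta(P))\},
\qquad
r_T=\inf_Y\sup_{P\in\mathcal P}\E\,\rho\{Y(X^{(1)}),\theta(P)\}.
\]
The first quantity is the user-level minimax risk, and the second is the non-private minimax risk of one user. The \emph{user complexity} $n^*(T,\varepsilon)$ is the least $n$ for which some private procedure has error at most $\varepsilon$ with probability at least $2/3$, for every $P\in\mathcal P$.

Theorem 1 and Corollary 2 of \citet{KBY} state that, for every $T$ and every $\Delta$ with $N(2\Delta)>1$,
\begin{align}
\mathcal R_{n,T,\alpha}(\Phi\circ\rho)&\ge\frac{\Phi(\Delta)}2\Big\{1-\frac{12n\alpha^2+\log2}{\log N(2\Delta)}\Big\},\label{eq:floor}\\
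\mathcal R_{n,\infty,\alpha}(\Phi\circ\rho)&\le\Phi(\Delta)+\Phi(\diam\Theta)N(\Delta)e^{-n\alpha^2/20}.\label{eq:inf}
\end{align}
Here $T=\infty$ means that every user knows $\theta(P)$.

\subsection{Contributions}

\begin{itemize}
\item In Section~\ref{sec:test} we bound the user complexity above and below by powers of the best advantage that one user can achieve in goodness-of-fit testing. This identifies the value of $T$ at which a problem becomes feasible.
\item In Section~\ref{sec:est} we extend \eqref{eq:inf} to every finite $T$, with $\Phi(\Delta)$ replaced by $\Phi\{C(\Delta+r_T)\}$, for all losses of negative type. We prove a corresponding bound for all finite-dimensional norms, with absolute constants. In regular non-parametric models we locate the transition to the infinite-$T$ rate without logarithmic factors.
\item In Section~\ref{sec:torus} we give two location models with metric entropies of the same order at all small scales, one of which needs exponentially more users than the other.
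\end{itemize}

\subsection{Notation}

The letters $c,C$ denote positive absolute constants whose values may change, and $\lesssim,\gtrsim,\asymp$ hide such constants unless stated otherwise. We write $|\cdot|$ for a Euclidean or Hilbert norm and $G$ for a standard Gaussian vector in the relevant space. Kullback--Leibler divergence, total variation distance and Hellinger distance are $\KL$, $\TV$ and $D_{\mathrm H}$, and $I(\cdot\,;\cdot)$ is mutual information.

\section{Feasibility and Single-User Testing}\label{sec:test}

We consider two settings, each with loss $\rho(\theta,\theta')=\|\theta-\theta'\|$.
\begin{itemize}
\item[(D)] \emph{Distribution estimation.} Here $\Theta$ is any set of probability measures, $P_\theta=\theta$, and $\|\cdot\|$ is the total variation norm, that is, the $L^1$ distance between densities.
\item[(G)] \emph{Gaussian mean estimation.} Here $\Theta$ is any subset of the unit Euclidean ball of $\R^d$, $P_\theta=\mathcal N(\theta,I_d)$, and $\|\cdot\|$ is the Euclidean norm.
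\end{itemize}
In both settings $P_{\theta_0}$ is defined for all $\theta_0\in\conv\Theta$. The \emph{testing advantage} with $t$ raw observations is
\[
\delta_t(\varepsilon)=\inf_{\theta_0\in\conv\Theta}\ \sup_{\varphi:\mathcal Y^t\to[0,1]}\ \inf_{\theta\in\Theta:\,\|\theta-\theta_0\|>\varepsilon}\big(\E_\theta\varphi-\E_{\theta_0}\varphi\big),
\]
where an empty infimum equals one. Thus $1-\delta_t(\varepsilon)$ is the classical minimax sum of error probabilities for the hardest simple null.

We need one measure of size. In (G), put $B(\eta)=\diam\Theta$. In (D), let $B(\eta)$ be the infimum of the numbers $B\ge1$ with the following property: for some probability measure $\mu$, every $\theta\in\Theta$ satisfies $\|\theta-u\mu\|\le\eta$ for some $u$ with $\|u\|_{L^2(\mu)}\le B$.

\begin{theorem}\label{thm:main}
Let $T\ge1$ and $0<\varepsilon\le1$. Put $L=T$ and $\delta=\delta_{T+1}(\varepsilon)$ in setting (D), and $L=\sqrt T$ and $\delta=\delta_T(\varepsilon)$ in setting (G).

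(i) We have
\[
\frac1{\delta_{T+1}(3\varepsilon)}\lesssim L^2\alpha^2n^*(T,\varepsilon)+\frac1{\varepsilon^2}.
\]

(ii) If $\delta>0$, then with $\eta=c\min\{\varepsilon,\delta/L\}$,
\[
n^*(T,2\varepsilon)\lesssim1+\frac{L^2B(\eta)^2\log N(\eta)}{\alpha^2\delta^2}.
\]
\end{theorem}

If the densities are bounded by $\gamma$ with respect to a probability measure, then $B(\eta)^2\le\gamma$. Convex classes need no such assumption.

\begin{lemma}\label{lem:convex}
In setting (D), if $\Theta$ is convex and $0<\eta\le1$, then $B(\eta)^2\lesssim\eta^{-2}\{1+\log N(\eta/8)\}$.
\end{lemma}

The next statement follows directly from these two results. Its polynomials may depend on $\varepsilon$.

\begin{corollary}\label{cor:main}
Consider classes $\Theta_m$ in setting (D), with $\log N(\eta)\le\mathrm{poly}(m/\eta)$, and let $T_m\le\mathrm{poly}(m)$. Suppose that each class is convex, or has densities of $L^2$ norm at most $\mathrm{poly}(m)$ with respect to some probability measure. The following are equivalent.
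\begin{enumerate}
\item[(a)] For every fixed $\varepsilon>0$, we have $\alpha^2n^*(T_m,\varepsilon)\le\mathrm{poly}(m)$.
\item[(b)] For every fixed $\varepsilon>0$, we have $\delta_{T_m+1}(\varepsilon)\ge1/\mathrm{poly}(m)$.
\end{enumerate}
For arbitrary classes in setting (G), under the same bounds on $N$ and $T_m$, (a) implies (b), and (b) implies (a) with $T_m+1$ in place of $T_m$.
\end{corollary}

Polynomial entropy at the target accuracy is necessary for (a), by the Fano argument behind \eqref{eq:floor}. The ambient dimension may be exponential in $m$, as it is in sparse problems.

\subsection{Estimation Procedure}\label{sec:proc}

All our procedures use one mechanism, a Gaussian version of the half-space mechanism of \citet{DJW}; see also \citet{AFT}. Put $a=\tanh(\alpha/2)$ and $\kappa=\sqrt{\pi/2}/a\le3/\alpha$. To \emph{privatise} a finite-dimensional vector $v$ with $|v|\le1$, a user draws $G$, then a sign $S$ with
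\[
\Pp(S=1\mid G)=\tfrac12\big(1+a|v|\operatorname{sign}\ip Gv\big),
\]
and releases $Z=\kappa SG$. This is $\alpha$-LDP and unbiased for $v$, by Lemma~\ref{lem:mech}.

A \emph{direction} is an element of the dual unit ball of $\|\cdot\|$. In (G) it is a vector of length at most one. In (D) it is a function $v:\mathcal Y\to[-1,1]$, with pairing $\ip v\theta=\int v\,d\theta$. Lemma~\ref{lem:grad} turns a test of $\theta_0$ into a random direction, computed from one user's data, that points from $\theta_0$ towards $\theta$ on average. Different users may obtain very different directions. The procedure only uses their common expectation.

Fix an $\eta$-net $\theta_1,\dots,\theta_N$ of $\Theta$, with $N=N(\eta)$. In (G), set $u_j=\theta_j$. In (D), choose $\mu$ and $u_j$ with $\|\theta_j-u_j\mu\|\le\eta$ and $\|u_j\|_{L^2(\mu)}\le2B(\eta)$. For a probability vector $\pi$, write $\theta_\pi=\sum_j\pi_j\theta_j$ and $u_\pi=\sum_j\pi_ju_j$. Let $k:[0,\infty)\to[0,1]$ be continuous, equal to zero on $[0,\varepsilon+2\eta]$ and to one on $[\varepsilon+3\eta,\infty)$. Fix $\lambda>0$, set all weights $w_{1,j}=1$, and repeat the following for $i=1,\dots,n$.

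\begin{enumerate}
\item With $e_j$ the standard basis vectors, choose a probability vector $\pi_i$ such that
\begin{equation}\label{eq:fix}
\sum_jw_{i,j}k_{i,j}(e_j-\pi_i)=0,\qquad\text{where }k_{i,j}=k(\|\theta_j-\theta_{\pi_i}\|).
\end{equation}
\item Round $\theta_{\pi_i}$ to a point $\bar\theta_i$ in a fixed finite $\eta$-net of $\conv\{\theta_1,\dots,\theta_N\}$. Select a test of $\bar\theta_i$ with advantage at least $\delta/2$.
\item User $i$ computes the direction $v_i$ that Lemma~\ref{lem:grad} assigns to this test. The user projects it orthogonally onto the span of the $u_j$ and privatises the result as $Z_i$.
\item Set $w_{i+1,j}=w_{i,j}\exp\{\lambda k_{i,j}\ip{Z_i}{u_j-u_{\pi_i}}\}$.
\end{enumerate}
The estimator is $\theta_{\pi_J}$, where $J$ is uniform on $[n]$.

A test carries no guarantee near its null, so the factors $k_{i,j}$ freeze the weights of nearby candidates. This is the specialist device of \citet{FSSW}. The frozen set depends on the null, which is why \eqref{eq:fix} is a fixed-point equation.

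\subsection{Discussion}

Corollary~\ref{cor:main} covers learning Boolean functions under a known design distribution, where the densities are bounded by two. Through the equivalence between LDP and statistical queries, it also characterises learnability from $T$-wise queries in that setting.

The following example shows that feasibility can begin long before a user is able to estimate.

\begin{example}\label{ex:block}
In setting (G), divide the coordinates into $2^q$ blocks of size $m$, where $q=\lceil\sqrt m\rceil$. Let $\Theta$ consist of the vectors in the unit ball that are supported on one block, and fix a small constant accuracy. Then $\log N(\eta)\le q+m\log(3/\eta)$.

Take $\theta_0=0$, and draw $\theta$ by choosing a uniform block and independent entries $\pm m^{-1/2}$ in it. With $t$ observations, the $\chi^2$-divergence of the mixture from the null is
\[
2^{-q}\{\cosh(t/m)^m-1\}\le2^{-q}e^{t^2/(2m)}.
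\]
Hence $\delta_t\le e^{-q/4}$ for $t\le\sqrt{mq}/2$.

Conversely, fix any $\theta_0$, and let $\theta$ be supported on block $g$, with $\|\theta-\theta_0\|>\varepsilon$. Either $\theta-\theta_0$ has length at least $\varepsilon/\sqrt2$ inside $g$, or $\theta_0$ has that length outside $g$. The first case is detected by a $\chi^2$ test on $g$, and the second by a linear test along the part of $\theta_0$ outside $g$. Running both tests for every block, each at level $2^{-q-3}$, gives $\delta_T\ge1/2$ for $T\ge C\sqrt{mq}/\varepsilon^2$.

Theorem~\ref{thm:main} now gives the first row below and the upper bound in the second. The remaining entries follow from Theorem~\ref{thm:agg}(i) and Fano's inequality, with Lemma~\ref{lem:info} for the middle row.
\begin{center}
\begin{tabular}{ll}
\hline\hline
Observations per user&$\alpha^2n^*$, for large $m$\\\hline
$T\le cm^{3/4}$&at least $e^{c\sqrt m}$\\
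$Cm^{3/4}\le T\le Cm$&polynomial in $m$, and at least $cm^2/T$\\
$T\ge Cm$&of order $m$\\\hline
\end{tabular}
\end{center}
\end{example}

The exponent of $\delta$ in Theorem~\ref{thm:main}(ii) cannot be lowered. Let $\Theta$ be a ball of radius $10\varepsilon$ in setting (G), with $1\le T\varepsilon^2\le\sqrt d$. The $\chi^2$ test gives $\delta_T(\varepsilon)\gtrsim T\varepsilon^2/\sqrt d$, so the theorem gives $\alpha^2n^*(T,2\varepsilon)\lesssim d^2\log(ed)/(T\varepsilon^2)$. Lemma~\ref{lem:info} and Fano's inequality give the same order from below, apart from the logarithm.

\section{The Infinite-$T$ Rate and Single-User Estimation}\label{sec:est}

The family $\mathcal P$ and the functional $\theta(P)$ are now arbitrary. A metric $\rho$ is of \emph{negative type} if $e^{-\rho/s}$ is a positive semi-definite kernel for every $s>0$. Hilbert norms and $L^p$ norms with $1\le p\le2$ have this property \citep{Schoenberg}, and hence so do $\TV$ and $D_{\mathrm H}$.

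\begin{theorem}\label{thm:agg}
(i) If $\rho$ is of negative type, then for all $n,T$ and $\Delta>0$,
\[
\mathcal R_{n,T,\alpha}(\Phi\circ\rho)\le\Phi\{C(r_T+\Delta)\}+2\Phi(\diam\Theta)N(\Delta)e^{-cn\alpha^2}.
\]
A non-interactive mechanism attains this bound.

(ii) Let $\|\cdot\|$ be any norm on $\R^d$, and let $\Theta$ lie in its unit ball. If $n\alpha^2\ge Cd\log(ed)$, then for all $T$,
\[
\mathcal R_{n,T,\alpha}(\|\cdot\|)\lesssim r_T+e^{-cn\alpha^2/d}.
\]
The constants do not depend on the model, the dimension or the norm.
\end{theorem}

When $\Theta$ is the whole unit ball, \eqref{eq:floor} shows that the exponential term in (ii) is necessary, up to the value of $c$. The next result shows that, in regular non-parametric models, the infinite-$T$ rate cannot be reached earlier than part (i) predicts.

\begin{corollary}\label{cor:loc}
Let $\mathcal P=\{P_\theta:\theta\in\Theta\}$, with $\rho$ of negative type. Suppose that $\log N(\Delta)\asymp\Delta^{-\gamma}$ for small $\Delta$, where $\gamma>0$, and that
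\[
\rho(\theta,\theta')^2\lesssim D_{\mathrm H}(P_\theta,P_{\theta'})^2,\qquad\KL(P_\theta\|P_{\theta'})\lesssim\rho(\theta,\theta')^2.
\]
Then, for large enough $n\alpha^2$ and with constants depending on these assumptions,
\[
(n\alpha^2)^{-1/\gamma}+(nT\alpha^2)^{-1/(2+2\gamma)}\lesssim\mathcal R_{n,T,\alpha}(\rho)\lesssim(n\alpha^2)^{-1/\gamma}+T^{-1/(2+\gamma)}.
\]
In particular, the risk is of order $(n\alpha^2)^{-1/\gamma}$ if and only if $T\gtrsim(n\alpha^2)^{1+2/\gamma}$.
\end{corollary}

\subsection{Estimation Procedures}

Each user first computes a non-private estimate $Y$. As \citet{KBY} observe, voting for the net point nearest to $Y$ runs into difficulty because the votes can split among many neighbours.

For part (i), users instead privatise the feature vector of $Y$ under the kernel $e^{-\rho/s}$. The statistician estimates $x\mapsto\E e^{-\rho(Y,x)/s}$ on a net and returns a maximiser. Locality-sensitive hashing plays a related role in Euclidean clustering \citep{NS}, and kernel features have been used under LDP by \citet{ZMW}.

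For part (ii), we repeatedly clip and average, in the spirit of \citet{Biswas}. A user replaces the current residual by the point of a Euclidean ball that is nearest to it \emph{in the given norm}. Each round shrinks the ball but adds error of order $r_T$, so this alone loses a factor of $\log d$. One stage of online convex optimisation removes the accumulated error.

\subsection{Discussion}

For the $s$-sparse mean and $\beta$-Sobolev density classes of \citet{KBY}, inserting the usual non-private rates into part (i) bounds the squared risks by constant multiples of
\[
\frac{s\log(ed)}T+e^{-cn\alpha^2/s}\qquad\text{and}\qquad T^{-2\beta/(2\beta+1)}+(n\alpha^2)^{-2\beta}.
\]
The first bound assumes $n\alpha^2\ge Cs\log(ed)$, and the constant in the second depends on $\beta$. Neither needs interaction, and the second removes the logarithmic factors from their large-$T$ rate.

For any $k$ distributions under total variation loss, the minimum-distance estimator gives $r_T\lesssim\sqrt{\log(k)/T}$ \citep{Yatracos}. Thus $O(\alpha^{-2}\log k)$ users attain accuracy $\varepsilon$ with probability $2/3$ when each holds $O(\varepsilon^{-2}\log k)$ observations.

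\section{General Metric Losses}\label{sec:torus}

Some restriction on the loss is necessary in Theorem~\ref{thm:agg}. Our example uses flat tori of the kind that \citet{KN} showed to embed badly in Hilbert space.

\begin{theorem}\label{thm:torus}
For every $d$ there is a lattice $\Gamma\subset\R^d$ with the following properties. Let $\Theta=\R^d/\Gamma$ carry its flat metric $\rho$, and let an observation be $\theta+G/(100\sqrt d)$ modulo $\Gamma$. Then $\diam\Theta\asymp1$, $\log N(\Delta)\asymp d\log(1/\Delta)$ for $\Delta\le1/8$, and $r_T\lesssim T^{-1/2}$ for $T\le d$. Nevertheless,
\[
\mathcal R_{n,T,\alpha}(\rho)\ge1/16\qquad\text{whenever }n\alpha^2\le ce^{cd/T}.
\]
\end{theorem}

Compare the unit Euclidean ball with the same noise, whose entropy has the same order. For $T=\lfloor\sqrt d\rfloor$, Theorem~\ref{thm:agg} gives risk $O(d^{-1/4})$ on the ball with $O(\alpha^{-2}d\log d)$ users. On the torus, constant accuracy already needs $c\alpha^{-2}e^{c\sqrt d}$ users.

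\section{Conclusions}

In the settings studied here, user-level LDP has two thresholds in $T$. Polynomially many users suffice when one user can weakly test, and a number proportional to the entropy suffices when one user can estimate. Metric entropy determines the second threshold in regular models with a loss of negative type, but not for general metrics.

Theorem~\ref{thm:main} determines the user complexity only up to polynomial factors, and sharp rates between the two thresholds remain open in general. Our procedures enumerate nets and need not run in polynomial time. We have also not treated $\alpha>1$.

\begin{thebibliography}{99}\small
\bibitem[Acharya et al.(2023)]{ALS} J. Acharya, Y. Liu and Z. Sun. Discrete distribution estimation under user-level local differential privacy. \emph{AISTATS}, 2023.
\bibitem[Asi et al.(2022)]{AFT} H. Asi, V. Feldman and K. Talwar. Optimal algorithms for mean estimation under local differential privacy. \emph{ICML}, 2022.
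\bibitem[Banaszczyk(1993)]{Ban} W. Banaszczyk. New bounds in some transference theorems in the geometry of numbers. \emph{Math. Ann.} 296, 1993.
\bibitem[Biswas et al.(2020)]{Biswas} S. Biswas, Y. Dong, G. Kamath and J. Ullman. CoinPress: practical private mean and covariance estimation. \emph{NeurIPS}, 2020.
\bibitem[Blum et al.(2003)]{BKW} A. Blum, A. Kalai and H. Wasserman. Noise-tolerant learning, the parity problem, and the statistical query model. \emph{J. ACM} 50, 2003.
\bibitem[Brennan et al.(2021)]{Brennan} M. Brennan, G. Bresler, S. Hopkins, J. Li and T. Schramm. Statistical query algorithms and low-degree tests are almost equivalent. \emph{COLT}, 2021.
\bibitem[Bun et al.(2023)]{Bun} M. Bun et al. Stability is stable: connections between replicability, privacy, and adaptive generalization. \emph{STOC}, 2023.
\bibitem[Canonne et al.(2025)]{CGS} C. Canonne, A. Gentle and V. Singhal. Uniformity testing under user-level local privacy. arXiv:2510.18379.
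\bibitem[Chen and Rakhlin(2025)]{CR} F. Chen and A. Rakhlin. Decision making in changing environments: robustness, query-based learning, and differential privacy. arXiv:2501.14928.
\bibitem[Duchi et al.(2018)]{DJW} J. Duchi, M. Jordan and M. Wainwright. Minimax optimal procedures for locally private estimation. \emph{JASA} 113, 2018.
\bibitem[Edmonds et al.(2022)]{ENP} A. Edmonds, A. Nikolov and T. Pitassi. Learning versus refutation in noninteractive local differential privacy. arXiv:2210.15439.
\bibitem[Feldman(2017)]{Feldman} V. Feldman. A general characterization of the statistical query complexity. \emph{COLT}, 2017.
\bibitem[Feldman and Ghazi(2017)]{FG} V. Feldman and B. Ghazi. On the power of learning from $k$-wise queries. \emph{ITCS}, 2017.
\bibitem[Freund et al.(1997)]{FSSW} Y. Freund, R. Schapire, Y. Singer and M. Warmuth. Using and combining predictors that specialize. \emph{STOC}, 1997.
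\bibitem[Ghazi et al.(2021)]{GKM} B. Ghazi, R. Kumar and P. Manurangsi. User-level private learning via correlated sampling. arXiv:2110.11208.
\bibitem[Gopi et al.(2020)]{Gopi} S. Gopi et al. Locally private hypothesis selection. \emph{COLT}, 2020.
\bibitem[Kasiviswanathan et al.(2011)]{KLNRS} S. Kasiviswanathan, H. Lee, K. Nissim, S. Raskhodnikova and A. Smith. What can we learn privately? \emph{SIAM J. Comput.} 40, 2011.
\bibitem[Kent et al.(2024)]{KBY} A. Kent, T. Berrett and Y. Yu. Rate optimality and phase transition for user-level local differential privacy. arXiv:2405.11923.
\bibitem[Khot and Naor(2006)]{KN} S. Khot and A. Naor. Nonembeddability theorems via Fourier analysis. \emph{Math. Ann.} 334, 2006.
\bibitem[Kothari and Livni(2018)]{KL} P. Kothari and R. Livni. Agnostic learning by refuting. \emph{ITCS}, 2018.
\bibitem[Ma et al.(2024)]{Ma} Y. Ma, K. Jia and H. Yang. Better locally private sparse estimation given multiple samples per user. arXiv:2408.04313.
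\bibitem[Milnor and Husemoller(1973)]{MH} J. Milnor and D. Husemoller. \emph{Symmetric Bilinear Forms}. Springer, 1973.
\bibitem[Nissim and Stemmer(2018)]{NS} K. Nissim and U. Stemmer. Clustering algorithms for the centralized and local models. \emph{ALT}, 2018.
\bibitem[Pisier(1989)]{Pisier} G. Pisier. \emph{The Volume of Convex Bodies and Banach Space Geometry}. Cambridge University Press, 1989.
\bibitem[Rakhlin et al.(2012)]{RSS} A. Rakhlin, O. Shamir and K. Sridharan. Relax and randomize: from value to algorithms. \emph{NeurIPS}, 2012.
\bibitem[Schoenberg(1938)]{Schoenberg} I. Schoenberg. Metric spaces and positive definite functions. \emph{Trans. AMS} 44, 1938.
\bibitem[Vadhan(2017)]{Vadhan} S. Vadhan. On learning vs.\ refutation. \emph{COLT}, 2017.
\bibitem[Yang and Barron(1999)]{YB} Y. Yang and A. Barron. Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.} 27, 1999.
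\bibitem[Yatracos(1985)]{Yatracos} Y. Yatracos. Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Ann. Statist.} 13, 1985.
\bibitem[Zhao et al.(2024)]{Zhao} P. Zhao et al. Learning with user-level local differential privacy. arXiv:2405.17079.
\bibitem[Zheng et al.(2017)]{ZMW} K. Zheng, W. Mou and L. Wang. Collect at once, use effectively: making non-interactive locally private learning possible. \emph{ICML}, 2017.
\end{thebibliography}

\appendix
\section*{Appendices}
Appendix~\ref{app:up} proves the upper bounds and Appendix~\ref{app:low} the lower bounds. Both use the lemmas in Appendix~\ref{app:aux}.

\section{Proofs of Upper Bounds}\label{app:up}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

We may assume that $2\le N<\infty$ and $B(\eta)<\infty$. Let $L'=T+1$ in (D) and $L'=(\pi/2)\sqrt T$ in (G). Choose $c$ so that $\eta\le\min\{\varepsilon/4,\delta/(16L')\}$. Put $D=4B(\eta)$, so that $|u_j-u_\pi|\le D$ for all $j$ and $\pi$.

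\medskip\noindent\textbf{Step 1: The procedure is well defined.}
Let $p_j$ be the current weights, normalised to sum to one. The map
\[
\pi\longmapsto\pi+\sum_jp_jk(\|\theta_j-\theta_\pi\|)(e_j-\pi)
\]
is continuous, and its value is a convex combination of $\pi,e_1,\dots,e_N$. Brouwer's theorem gives a solution of \eqref{eq:fix}. The solution sets are compact and have closed graph, so a measurable choice exists.

By Lemma~\ref{lem:grad}, each $v_i$ uses at most $T$ observations. Its Hilbert norm is at most one, because $\mu$ is a probability measure in (D). Its projection can therefore be privatised.

\medskip\noindent\textbf{Step 2: The total weight.}
Let $W_i=\sum_jw_{i,j}$. Given the past, $W_{i+1}=f(Z_i)$, where
\[
f(z)=\sum_jw_{i,j}\exp\{\lambda k_{i,j}\ip z{u_j-u_{\pi_i}}\}.
\]
This function is convex, and $\nabla f(0)=0$ by \eqref{eq:fix}. Lemma~\ref{lem:mech}(b) gives
\[
\E(W_{i+1}\mid Z_{1:i-1})\le\E_Gf(2\kappa G)\le W_ie^{2\lambda^2\kappa^2D^2}.
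\]
By Jensen's inequality, $\E\log W_{n+1}\le\log N+2n\lambda^2\kappa^2D^2$.

Fix $j$ with $\|\theta_j-\theta\|\le\eta$, where $\theta$ is the truth. Use $W_{n+1}\ge w_{n+1,j}$ and the unbiasedness of $Z_i$, and take $\lambda^2=\log N/(2n\kappa^2D^2)$. This yields
\begin{equation}\label{eq:regret}
\sum_{i=1}^n\E\big[k_{i,j}\ip{v_i}{u_j-u_{\pi_i}}\big]\le3\kappa D\sqrt{n\log N}.
\end{equation}

\medskip\noindent\textbf{Step 3: Conclusion.}
If $k_{i,j}>0$, then $\|\theta_j-\theta_{\pi_i}\|>\varepsilon+2\eta$, so $\|\theta-\bar\theta_i\|>\varepsilon$. The choice of test and Lemma~\ref{lem:grad} then give
\[
\E\big(\ip{v_i}{\theta-\bar\theta_i}\mid Z_{1:i-1}\big)\ge\delta/(2L').
\]
Since $v_i$ is a direction, replacing $\theta$ by $u_j$ and $\bar\theta_i$ by $u_{\pi_i}$ changes the pairing by at most $4\eta\le\delta/(4L')$. Hence \eqref{eq:regret} implies
\[
\frac1n\sum_{i=1}^n\E k_{i,j}\le\frac{12\kappa DL'}\delta\sqrt{\frac{\log N}n}.
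\]
If $\|\theta-\theta_{\pi_i}\|>2\varepsilon$, then $\|\theta_j-\theta_{\pi_i}\|\ge\varepsilon+3\eta$ and $k_{i,j}=1$. The left side therefore bounds the failure probability. It is at most $1/3$ once $n\ge(36\kappa DL'/\delta)^2\log N$. \qed

\subsection{Proof of Theorem~\ref{thm:agg}(i)}

Suppose that $Y$ satisfies $\Pp\{\rho(Y,\theta)\le r\}\ge3/4$ throughout the model. By Markov's inequality we may take $r=4(r_T+\Delta)$. Put $s=10(r+\Delta)$. There is a map $\Psi$ into the unit sphere of a Hilbert space with $\ip{\Psi(x)}{\Psi(y)}=e^{-\rho(x,y)/s}$.

Fix a $\Delta$-net of size $N(\Delta)$. Each user projects $\Psi(Y)$ onto the span of the features of the net, and privatises it. With $\bar Z$ the average message, let $\hat\theta$ maximise $\hat h(x)=\ip{\bar Z}{\Psi(x)}$ over the net.

The mean of $\hat h(x)$ is $h(x)=\E e^{-\rho(Y,x)/s}$. By Lemma~\ref{lem:mech}(a), its error is sub-Gaussian with variance proxy $4\kappa^2/n$. All the errors are therefore below $1/6$, except with probability $2N(\Delta)e^{-n/(288\kappa^2)}$.

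A net point within $\Delta$ of $\theta$ has $h\ge\frac34e^{-1/10}>\frac23$. A point farther than $31(r+\Delta)$ from $\theta$ has $h\le\frac14+e^{-3}<\frac13$. Consequently
\begin{equation}\label{eq:hp}
\Pp\{\rho(\hat\theta,\theta)>31(r+\Delta)\}\le2N(\Delta)e^{-cn\alpha^2},
\end{equation}
which proves the claim. \qed

\subsection{Proof of Theorem~\ref{thm:agg}(ii)}

Write $\Lambda=\log(ed)$, $\mathbb B$ for the unit ball and $\|\cdot\|_*$ for the dual norm. By the theorem of Figiel, Tomczak-Jaegermann and Pisier \citep[Chapters 2 and 3]{Pisier}, some inner product on $\R^d$ satisfies $\E\|G\|\,\E\|G\|_*\le Cd\Lambda$. Rescale it so that
\[
\E\|G\|=\sqrt d,\qquad\ell:=\E\|G\|_*\le C\sqrt d\,\Lambda.
\]
Conditioning $G$ on its component along $x$ gives $\|x\|\le2\sqrt d\,|x|$ and $\|x\|_*\le2\ell|x|$. Since $|x|^2\le\|x\|\|x\|_*$, we also have $|x|\le2\ell\|x\|$.

Put $r=r_T+e^{-c_0n\alpha^2/d}$ for a small constant $c_0$, and choose $Y$ with $\E\|Y-\theta\|\le r$ throughout the model. We may assume that $r\le1$. Steps 1, 3, 4 and 5 each use a fresh group of $m=\lfloor n/4\rfloor$ users. The constant in the assumption $n\alpha^2\ge Cd\Lambda$ is chosen last.

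\medskip\noindent\textbf{Step 1: Coarse localisation.}
The ball $\mathbb B$ has a Euclidean $2\ell r$-net of size at most $(3/r)^d\le3^de^{c_0n\alpha^2}$, and $\Pp(|Y-\theta|\le8\ell r)\ge3/4$. Applying \eqref{eq:hp} to the Euclidean metric gives $x_0$ with $|x_0-\theta|\le C_1d^2r$, except with probability at most $e^{-c_0n\alpha^2}\le r$.

We shall replace the final estimate by a $\|\cdot\|$-nearest point of $\mathbb B$. This at most doubles its error and limits the contribution of the exceptional event to $2r$. From now on we condition on a successful $x_0$.

\medskip\noindent\textbf{Step 2: One clipping round.}
Define $D_\tau(x)=\min_{|z|\le\tau}\|\theta-x-z\|$, which is non-increasing in $\tau$. Given $(x,\tau)$, each of $k$ users finds a minimiser $z$ of $\|Y-x-z\|$ over $|z|\le\tau$, and privatises $z/\tau$. Set $x'=x+\tau\bar Z$.

The triangle inequality gives $\|\theta-x-z\|\le D_\tau(x)+2\|Y-\theta\|$. Hence
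\begin{equation}\label{eq:round}
\theta-x'=e-\xi,\qquad\|e\|\le D_\tau(x)+2r,
\end{equation}
where $e=\theta-x-\E z$ and $\xi=\tau\bar Z-\E z$. By Lemma~\ref{lem:mech}(a), $\E f(\xi)\le\E f(\sigma G)$ for convex $f$, where $\sigma=2\kappa\tau/\sqrt k$.

Let $A\ge2$ and $\tau'=A\sigma\sqrt d=2A\kappa\tau\sqrt{d/k}$. By \eqref{eq:round} and the bound $\Pp(|G|>\sqrt d+t)\le e^{-t^2/2}$,
\begin{equation}\label{eq:step}
D_{\tau'}(x')\le D_\tau(x)+2r+\zeta,\qquad\zeta=2\sqrt d\,(|\xi|-\tau')_+,\qquad\E\zeta\le\tau'e^{-(A-1)^2d/2}.
\end{equation}
Every radius used below is at most $C_2d^3r$, with $C_2$ independent of $A$. We can therefore fix an absolute $A$ such that $\E\zeta\le r/\Lambda$ in every round.

\medskip\noindent\textbf{Step 3: Error of order $\Lambda r$.}
Start from $x_0$ and $\tau=C_1d^2r$, for which $D_\tau(x_0)=0$. Run $J=\lceil\log_2(2C_1d^{5/2})\rceil\lesssim\Lambda$ rounds, each with $\lfloor m/J\rfloor\ge16A^2\kappa^2d$ users. Each round at least halves the radius, so the last radius is at most $r/(2\sqrt d)$. By \eqref{eq:step}, the resulting point $x_1$ satisfies
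\[
\|\theta-x_1\|\le R+U,\qquad R=(2J+1)r\lesssim\Lambda r,\qquad U\ge0,\quad\E U\lesssim r.
\]

\medskip\noindent\textbf{Step 4: Removing the accumulated error.}
Condition on Step 3. Let $K=x_1+R\mathbb B$, and choose $\theta_K\in K$ with $\|\theta-\theta_K\|\le U$. The norm
\[
\|u\|'=\min_z\{\|u-z\|+\Lambda^{-2}|z|\}
\]
is at most $\|u\|$, and its subgradients have Euclidean length at most $\Lambda^{-2}$. User $i\in[m]$ receives a point $y_i\in K$, computes a subgradient $g_i$ of $\|\cdot\|'$ at $Y_i-y_i$, and privatises $v_i=\Lambda^2g_i$ as $Z_i$.

We choose $y_i$ by Gaussian smoothing, as in the random playout method of \citet{RSS}. Let $h(s)=\max_{y\in K}\ip sy$, $\Phi_i(s)=\E h(s+2\kappa\sqrt{m-i}\,G)$ and $S_i=Z_1+\dots+Z_i$. Take $y_i$ to be a subgradient of $\Phi_i$ at $S_{i-1}$, which belongs to $K$. Lemma~\ref{lem:mech}(b) gives
\[
\E\Phi_i(S_i)\le\E\ip{v_i}{y_i}+\E\Phi_{i-1}(S_{i-1}).
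\]
We have $\Phi_0(0)=2\kappa\sqrt m\,R\ell$ and $\Phi_m(S_m)\ge\ip{S_m}{\theta_K}$. Summing over $i$ gives
\[
\sum_{i=1}^m\E\ip{v_i}{\theta_K-y_i}\le2\kappa\sqrt m\,R\ell.
\]
By convexity, $\|Y_i-y_i\|'\le\|Y_i-\theta_K\|'+\ip{g_i}{\theta_K-y_i}$. Let $\bar y$ be the average of the $y_i$, and let $V=\|\theta-\bar y\|'$. Removing the conditioning on Step 3, we obtain
\[
\E V\le2r+\E U+\frac{2\kappa R\ell}{\Lambda^2\sqrt m}\lesssim r.
\]
Put $\tau=2R\Lambda^2\lesssim\Lambda^3r$. If $V\le2R$, the minimiser $z$ defining $V$ has $|z|\le\tau$, so $D_\tau(\bar y)\le V$. Otherwise $D_\tau(\bar y)\le\|\theta-\bar y\|\le U+2R\le U+V$. Thus $\E D_\tau(\bar y)\lesssim r$.

\medskip\noindent\textbf{Step 5: Final rounds.}
From $(\bar y,\tau)$, run seven clipping rounds, each with $\lfloor m/7\rfloor\ge4A^2\kappa^2d\Lambda$ users. Each round divides the radius by at least $\sqrt\Lambda$. After six rounds, \eqref{eq:step} gives a pair $(x,\tau)$ with $\tau\lesssim r$ and $\E D_\tau(x)\lesssim r$. For the seventh, \eqref{eq:round} gives
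\[
\E\|\theta-x'\|\le\E D_\tau(x)+2r+\sigma\sqrt d\lesssim r,
\]
because $\sigma\sqrt d\le\tau$. \qed

\section{Proofs of Lower Bounds}\label{app:low}

\subsection{Preliminary Results}

Put $b=e^\alpha-1$. Let $M_P$ be the law of $Z_{1:n}$ when the users' entire inputs are independent with law $P$. The first lemma is a standard consequence of the chain rule; compare \citet{CR}.

\begin{lemma}\label{lem:null}
Fix an $\alpha$-LDP mechanism and an input law $P_0$. There is a random function $F$, with $|F|\le1$ and $\int F\,dP_0=0$, such that for every input law $P$,
\[
\KL(M_{P_0}\|M_P)\le9n\alpha^2\,\E\Big(\int F\,dP\Big)^2.
\]
\end{lemma}

\begin{proof}
Given $z_{1:i-1}$, let $m_i$ be the law of $Z_i$ under $P_0$. Privacy implies that $Q_i(\cdot\mid x,z_{1:i-1})$ has a density $1+bF_i(x;z_{1:i})\in[e^{-\alpha},e^\alpha]$ with respect to $m_i$. Thus $|F_i|\le1$ and $\int F_i\,dP_0=0$ almost surely.

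Under $P$, the density of $Z_i$ is $1+u_i$, where $u_i=b\int F_i\,dP$ and $\int u_i\,dm_i=0$. For $1+u\ge e^{-1}$ we have $-\log(1+u)\le-u+u^2/(1+u)\le-u+eu^2$. The chain rule therefore bounds the divergence by $e\sum_i\E_{M_{P_0}}u_i^2$. Take $F=F_i(\cdot\,;Z_{1:i})$, with $i$ uniform and $Z_{1:n}\sim M_{P_0}$, and use $eb^2\le9\alpha^2$.
\end{proof}

\begin{lemma}\label{lem:info}
Let $\theta$ be random with finite support, and let $X\sim P_\theta^{\otimes T}$ be the data of an additional user. Every $\alpha$-LDP mechanism satisfies $I(\theta;Z_{1:n})\le b\sqrt{2nI(\theta;X)}$.
\end{lemma}

\begin{proof}
Condition on $Z_{1:i-1}$, and let $m$ be the conditional law of $Z_i$. As above, the channel has density $1+bF(x,z)$ with respect to $m$, where $|F|\le1$ and $\int F(x,z)\,m(dz)=0$. Put $f(\theta,z)=\E_\theta F(X,z)$ and $V=\E\int f(\theta,z)^2\,m(dz)$. Bounding $\KL$ by $\chi^2$ gives $I(\theta;Z_i)\le b^2V$.

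Given $\theta$, the variables $X$ and $Z_i$ are independent, so $\E F(X,Z_i)=\E\int f(1+bf)\,dm=bV$. Under the product of their marginals, this expectation is zero. Pinsker's inequality gives $bV\le\sqrt{2I(X;Z_i)}$, and hence $I(\theta;Z_i)\le b\sqrt{2I(X;Z_i)}$.

Average over the past and sum over $i$. The chain rule and the Cauchy--Schwarz inequality give $I(\theta;Z_{1:n})\le b\sqrt{2nI(X;Z_{1:n})}$. Finally, $I(X;Z_{1:n})\le I(X;\theta)$ by data processing.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}

Fix a successful procedure with $n=n^*(T,\varepsilon)$ users, and fix $\theta_0\in\conv\Theta$. Abbreviate $M_{P_\theta^{\otimes T}}$ to $M_\theta$. Call $\theta\in\Theta$ an alternative if $\|\theta-\theta_0\|>3\varepsilon$.

\medskip\noindent\textbf{Step 1: Alternatives that change the transcript.}
Suppose that $\TV(M_\theta,M_{\theta_0})\ge1/7$. Pinsker's inequality and Lemma~\ref{lem:null} give $\E(\E_\theta F-\E_{\theta_0}F)^2\gtrsim1/(n\alpha^2)$, for a random function $F$ whose law does not depend on $\theta$. Draw $F$ and apply Lemma~\ref{lem:grad} to it. The resulting direction $v$ uses at most $T-1$ observations in (D) and $T$ in (G). By Jensen's inequality,
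\[
\E_\theta\ip v{\theta-\theta_0}^2\gtrsim\frac1{L^2n\alpha^2}.
\]

\medskip\noindent\textbf{Step 2: The remaining alternatives.}
If $\TV(M_\theta,M_{\theta_0})<1/7$, the event $\{\|\hat\theta-\theta\|\le\varepsilon\}$ has $M_{\theta_0}$-probability greater than $1/2$. Any two such events intersect, so any two such parameters are within $2\varepsilon$ of each other.

If some alternative $\theta_1$ is of this kind, choose a direction $v'$ with $\ip{v'}{\theta_1-\theta_0}=\|\theta_1-\theta_0\|$. Then $\ip{v'}{\theta-\theta_0}\ge\varepsilon$ for every alternative of this kind. Replace $v$ by $v'$ with probability $1/2$. Now every alternative satisfies
\begin{equation}\label{eq:second}
\E_\theta s^2\gtrsim\min\Big\{\varepsilon^2,\frac1{L^2n\alpha^2}\Big\},\qquad\text{where }s=\ip v{\theta-\theta_0}.
\end{equation}

\medskip\noindent\textbf{Step 3: The test.}
In (D), two of the $T+1$ observations remain. Call them $X,X'$, and reject with probability
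\[
\tfrac12+\tfrac18\{v(X)-\ip v{\theta_0}\}\{v(X')-\ip v{\theta_0}\}\in[0,1].
\]
The size is $1/2$ and the power is $1/2+\E_\theta s^2/8$.

In (G), one observation $X$ remains. Add independent Gaussian noise of variance $1-|v|^2$ to $\ip v{X-\theta_0}$, and reject if the absolute value of the result exceeds one. Given $v$, the rejection probability is $p(s)=\Pp\{|\mathcal N(s,1)|>1\}$, and the size is $p(0)$. The function $p$ is even and strictly increasing on $[0,\infty)$, with $p''(0)>0$. Since $|s|\le2$, we have $p(s)-p(0)\gtrsim s^2$.

In both settings the advantage is at least a constant multiple of the right side of \eqref{eq:second}. As $\theta_0$ was arbitrary, the result follows. \qed

\subsection{Proof of Corollary~\ref{cor:loc}}

The first term of the lower bound follows from \eqref{eq:floor}. For the second, choose a constant $K$ so large that $\log N(2\varepsilon)-\log N(K\varepsilon)\gtrsim\varepsilon^{-\gamma}$ for small $\varepsilon$. By the pigeonhole principle, some ball of radius $K\varepsilon$ contains a $2\varepsilon$-separated set whose cardinality has logarithm $\gtrsim\varepsilon^{-\gamma}$.

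Under the uniform prior on this set, $I(\theta;X)\lesssim T\varepsilon^2$. Lemma~\ref{lem:info} gives $I(\theta;Z_{1:n})\lesssim\varepsilon\sqrt{nT\alpha^2}$. Fano's inequality then gives risk $\gtrsim\varepsilon$ when $\varepsilon$ is a small multiple of $(nT\alpha^2)^{-1/(2+2\gamma)}$.

For the upper bound, a $\Delta$-net in $\rho$ is a cover in $\KL$ of radius $O(\Delta^2)$. By \citet{YB}, there is then an estimator from $T$ observations with squared Hellinger risk $O\{\Delta^2+T^{-1}\log N(\Delta)\}$. Projecting it onto the model and optimising $\Delta$ gives $r_T\lesssim T^{-1/(2+\gamma)}$. Apply Theorem~\ref{thm:agg}(i) with $\Delta$ a large multiple of $(n\alpha^2)^{-1/\gamma}$. \qed

\subsection{Proof of Theorem~\ref{thm:torus}}

\noindent\textbf{Step 1: Geometry.}
Write $\lambda_1$ for the length of a shortest non-zero lattice vector. The Conway--Thompson theorem \citep[Chapter II, Theorem 9.5]{MH} gives a self-dual lattice with $\lambda_1^2\ge c_1d$ in every dimension. After rescaling, we obtain a lattice $\Gamma$ with $\lambda_1(\Gamma)=1$ whose dual satisfies $\lambda_1(\Gamma^*)\ge c_1d$.

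By \citet{Ban}, the covering radius of $\Gamma$ is at most $d/\{2\lambda_1(\Gamma^*)\}\le1/(2c_1)$. The torus is therefore a $1$-Lipschitz image of a Euclidean ball of constant radius, while an open Euclidean ball of radius $1/2$ injects into it. Volume comparison gives the claims about $N(\Delta)$, and $\diam\Theta\asymp1$.

\medskip\noindent\textbf{Step 2: One user's risk.}
Let $\sigma=1/(100\sqrt d)$ and write $X_t=\theta+\sigma G_t$ modulo $\Gamma$. Estimate $\theta$ by adding to $X_1$ the average of the shortest representatives of $X_t-X_1$, $t\in[T]$. If $|\sigma G_t|<1/4$ for all $t$, this estimate is $\theta+\sigma\bar G$. The complementary event has probability at most $Te^{-288d}$. Hence $r_T\lesssim T^{-1/2}$ for $T\le d$.

\medskip\noindent\textbf{Step 3: The private risk.}
Put $W=\theta+\sigma\bar G$ modulo $\Gamma$. Then $X_t=W+\sigma(G_t-\bar G)$, and the residuals are independent of $W$, with a law free of $\theta$. Every user-level mechanism can therefore be simulated by an $\alpha$-LDP mechanism with input $W$.

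Apply Lemma~\ref{lem:null} with $P_0$ uniform on the torus. Since $F$ has mean zero and $|F|\le1$, Parseval's identity for normalised Haar measure gives
\[
\int\{\E_\theta F(W)\}^2\,d\theta=\sum_{w\in\Gamma^*\setminus\{0\}}|\hat F(w)|^2e^{-4\pi^2\sigma^2|w|^2/T}\le e^{-c_2d/T}.
\]
If $n\alpha^2\le e^{c_2d/T}/72$, Pinsker's inequality shows that $\int\TV(M_\theta,M_{P_0})\,d\theta\le1/4$. A ball of radius $1/4$ has Haar measure at most $2^{-d}$. For uniform $\theta$, every estimator thus satisfies $\Pp\{\rho(\hat\theta,\theta)\le1/4\}\le2^{-d}+1/4\le3/4$. Its risk is at least $1/16$. \qed

\section{Auxiliary Technical Details}\label{app:aux}

\begin{lemma}\label{lem:mech}
The mechanism of Section~\ref{sec:proc} is $\alpha$-LDP and satisfies $\E(Z\mid v)=v$. For random $v$ and convex $f$, the following hold.
\begin{enumerate}
\item[(a)] If $\bar Z$ is the average of $k$ independent copies of $Z$, then $\E f(\bar Z-\E v)\le\E f(2\kappa G/\sqrt k)$.
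\item[(b)] If $y$ is a subgradient of $f$ at zero, then $\E f(Z)\le\ip y{\E v}+\E f(2\kappa G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $v$, the density of $SG$ with respect to the law of $G$ is $1+a|v|\operatorname{sign}\ip zv$. It lies in $[1-a,1+a]$, and $(1+a)/(1-a)=e^\alpha$. Unbiasedness follows from $|v|\,\E(G\operatorname{sign}\ip Gv)=\sqrt{2/\pi}\,v$.

The equal mixture of the laws of $Z$ and $-Z$ is the law of $\kappa G$. For an independent copy $Z'$, it follows that
\[
\E f(Z-\E Z)\le\E f(Z-Z')\le\tfrac12\E f(2Z)+\tfrac12\E f(-2Z')=\E f(2\kappa G).
\]
Replacing one summand at a time proves (a).

For (b), the function $g=f-f(0)-\ip y\cdot$ is convex and non-negative, with $g(0)=0$. Thus
\[
\E g(Z)\le\E\{g(Z)+g(-Z)\}=2\E g(\kappa G)\le\E g(2\kappa G),
\]
which rearranges to the claim.
\end{proof}

The first case of the next lemma is the hybrid argument used by \citet{BKW} and \citet{FG}. The second uses the Gaussian rotation of Maurey and Pisier \citep[Chapter 4]{Pisier}.

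\begin{lemma}\label{lem:grad}
Let $\theta_0\in\conv\Theta$ and $F:\mathcal Y^t\to[-1,1]$. There is a randomised direction $v$, computed from at most $t-1$ observations in (D) and from $t$ observations in (G), such that for every $\theta\in\Theta$,
\[
\E_\theta F-\E_{\theta_0}F=L_t\,\E_\theta\ip v{\theta-\theta_0}.
\]
Here $L_t=t$ in (D) and $L_t=(\pi/2)\sqrt t$ in (G).
\end{lemma}

\begin{proof}
In (D), draw $j$ uniformly from $[t]$ and put
\[
v(x)=\int F(X_1,\dots,X_{j-1},x,y_{j+1},\dots,y_t)\,d\theta_0^{\otimes(t-j)}(y).
\]
Given $j$, the mean of $\ip v{\theta-\theta_0}$ is $A_j-A_{j-1}$, where $A_j=\int F\,d(\theta^{\otimes j}\otimes\theta_0^{\otimes(t-j)})$. The sum over $j$ telescopes.

In (G), translate so that $\theta_0=0$. Let $S=X_1+\dots+X_t$ and $\bar F(S)=\E(F\mid S)$, which does not depend on $\theta$, by sufficiency. For an independent $G$ and $\psi\in[0,\pi/2]$, put
\[
U_\psi=S\sin\psi+\sqrt t\,G\cos\psi\sim\mathcal N(t\theta\sin\psi,tI_d),\qquad v_\psi=\E\{G\bar F(U_\psi)\mid S\}.
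\]
Then $|v_\psi|\le1$, because $\E|\ip Gu|\le1$ for unit vectors $u$. For $\psi<\pi/2$, differentiating the density of $G$ gives
\[
\nabla_y\E\bar F(U_\psi+y)\big|_{y=0}=\frac{\E v_\psi}{\sqrt t\cos\psi}.
\]
Only the mean of $U_\psi$ varies with $\psi$, and its derivative is $t\theta\cos\psi$. Hence $\frac d{d\psi}\E\bar F(U_\psi)=\sqrt t\,\E\ip{v_\psi}\theta$. Integrate over $[0,\pi/2]$, and take $v=v_\psi$ with $\psi$ uniform.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
Choose any $\theta_1\in\Theta$, and write $\nu_k=\theta_1\vee\dots\vee\theta_k$ for the maximum of measures. As long as possible, choose $\theta_{k+1}\in\Theta$ with $\|(\theta_{k+1}-\nu_k)_+\|>\eta$.

Suppose that the process stops at $K$. Every $\theta\in\Theta$ is then within $\eta$ of $\theta\wedge\nu_K$. This measure has mass at most one and density at most $K$ with respect to $\nu_K/\|\nu_K\|$. Hence $B(\eta)^2\le K$, and it suffices to bound any $K$ that the process reaches.

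Let $\sigma_1,\dots,\sigma_K$ be independent uniform signs. Applying $\E|\sum_k\sigma_ka_k|\ge\max_k|a_k|$ to densities gives
\[
K\eta\le\|\nu_K\|\le\E\Big\|\sum_k\sigma_k\theta_k\Big\|.
\]
Let $U$ be the average of $K$ measures, the $k$th of which is $\theta_k$ if $\sigma_k=1$ and $\theta_1$ otherwise. By convexity, $U\in\Theta$. Also $U-\E U=(2K)^{-1}\sum_k\sigma_k(\theta_k-\theta_1)$, so
\[
K\eta\le2K\,\E\|U-\E U\|+\sqrt K.
\]
Put $H=\log N(\eta/8)$. Some centre $\vartheta$ of an $(\eta/8)$-cover satisfies $\Pp(\|U-\vartheta\|\le\eta/8)\ge e^{-H}$. Changing one sign changes $\|U-\vartheta\|$ by at most $2/K$. The bounded differences inequality therefore gives $\E\|U-\vartheta\|\le\eta/8+\sqrt{2H/K}$. Since $\E\|U-\E U\|\le2\E\|U-\vartheta\|$, we conclude that
\[
K\eta/2\le4\sqrt{2KH}+\sqrt K,
\]
and so $K\lesssim(1+H)/\eta^2$.
\end{proof}

\end{document}
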